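# Canonical bases and groups of diagram automorphisms

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathbf B$ be the canonical basis [L1], [L2] attached to a Cartan datum $(I,\cdot)$. A diagram automorphism $\sigma$ permutes $\mathbf B$; it is called admissible if no two vertices in one orbit are joined. Lusztig identified $\mathbf B^\sigma$ with the canonical basis of a folded datum, first for admissible $\sigma$ [L2, 14.4.9], and then, by comparing piecewise linear parametrizations, for the involution of type $A_{2n}$ [L3, 1.12]. Naito and Sagaki [NS] gave a bijection of crystals for one automorphism of a Kac–Moody algebra; see also [Ho].

Less is known about the relation between the two multiplications. For an admissible automorphism of a symmetric datum the folded structure constants are traces [L2], [Mc], [MSZ3]. For an admissible automorphism of $p$-power order there is an algebra isomorphism modulo $p$ [SZ], [MSZ1]. For non-admissible automorphisms, Ma, Shoji and Zhou [MSZ2] obtain an isomorphism modulo $2$ in simply laced finite and affine types, leaving open the foldings to $A_1^{(1)}$ and $A_2^{(2)}$.

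In this paper $(I,\cdot)$ is any Cartan datum of Kac–Moody type, and $\Gamma$ is any finite group acting on it. No admissibility is assumed. Each subgroup $H$ gives a folded datum with canonical basis $\mathbf B_H$. We prove the following.

(A) There is a canonical bijection $\mathbf B^H\to\mathbf B_H$, compatible with the piecewise linear parametrizations (1.6).

Thus three $\Gamma$-fixed elements of $\mathbf B$ determine, for each $H$, a structure constant $\mu_H\in\mathbf Z[v,v^{-1}]$ of $\mathbf B_H$.

(B) For each $k$ there are finite $\Gamma$-sets $X,Y$ such that, for all $H$ simultaneously, the coefficient of $v^k$ in $\mu_H$ is $|X^H|-|Y^H|$ (2.2).

(C) If the datum is symmetric, then $g\mapsto\mu_{\langle g\rangle}$ is the character of a graded representation of $\Gamma$ (3.1).

The bijection in (A) is known for cyclic $H$; the main results are (B) and (C). As an application of (B) we obtain the isomorphism modulo $p$ for every $p$-group acting on any datum, including the cases left open in [MSZ2], and also congruences modulo higher powers of $p$. Statement (C) goes beyond these congruences already in type $A_{2n}$: there the bijection of [L3] comes from an algebra isomorphism in characteristic zero, and the structure constants of type $C_n$ are bounded coefficientwise by those of type $A_{2n}$.

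## 1. Parametrization

**1.1.** A Cartan datum is a finite set $I$ with a symmetric bilinear form on $\mathbf Z[I]$ such that $i\cdot i\in2\mathbf N_{>0}$ and $\langle i,j\rangle\in-\mathbf N$ for $i\ne j$. Here $\langle i,\nu\rangle=2\,i\cdot\nu/(i\cdot i)$. The datum is symmetric if $i\cdot i=2$ for all $i$. Let $W$ be its Weyl group.

Let $\mathbf f$ be the $\mathbf N[I]$-graded $\mathbf Q(v)$-algebra of [L2, 1.2], with generators $\theta_i$. Write $|x|$ for the degree of $x$, and call the sum of the coordinates of $|x|$ the height of $x$. The coproduct $\Delta$ is the homomorphism with $\Delta\theta_i=\theta_i\otimes1+1\otimes\theta_i$, for the product
$$(x_1\otimes x_2)(y_1\otimes y_2)=v^{|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2 .$$
By definition, $\mathbf f$ is the quotient of the free algebra by the radical of the symmetric form determined by $(1,1)=1$, $(\theta_i,\theta_j)=\delta_{ij}(1-v^{-i\cdot i})^{-1}$ and $(xy,z)=(x\otimes y,\Delta z)$.

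For $b\in\mathbf B$ let $l_i(b)$, resp. $r_i(b)$, be the largest $n$ with $b\in\theta_i^n\mathbf f$, resp. $b\in\mathbf f\theta_i^n$. Let $e_i,f_i$ be the Kashiwara operators on $\mathbf B$, and let $e_i^*,f_i^*$ be their right-handed versions. Write $[x:b]$ for the coefficient of $b$ in $x$. We recall from [L2, Ch. 14]:

(a) The elements of $\mathbf B$ are bar invariant, and $(b,b')\in\delta_{bb'}+v^{-1}\mathbf Z[[v^{-1}]]$. The structure constants of the product and coproduct lie in $\mathbf Z[v,v^{-1}]$.

(b) $[\theta_i^{(n)}x:b]$ is $0$ if $l_i(b)<n$, and is $[x:e_i^nb]$ if $l_i(b)=n$.

**1.2.** We regard $\mathbf B$ as the crystal $B(\infty)$, with $\mathrm{wt}(b)=-|b|$, $\varepsilon_i=l_i$ and $\varphi_i=\varepsilon_i+\langle i,\mathrm{wt}\rangle$. In a tensor product of crystals,
$$\varepsilon_i(x\otimes z)=\max(\varepsilon_i(x),\ \varepsilon_i(z)-\langle i,\mathrm{wt}\,x\rangle).$$
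The operator $f_i$ (resp. $e_i$) acts on $x$ if $\varphi_i(x)>\varepsilon_i(z)$ (resp. $\ge$), and on $z$ otherwise. Let $Z_i=\{(m)_i;\ m\in\mathbf Z\}$ be the crystal in which $(m)_i$ has weight $-mi$, $\varepsilon_i=m$, $\varepsilon_j=-\infty$ for $j\ne i$, and $f_i(m)_i=(m+1)_i$. We use four known facts.

(a) There is a strict embedding $\Psi_i:\mathbf B\to\mathbf B\otimes Z_i$, given by $f_i^{*m}x\mapsto x\otimes(m)_i$ when $r_i(x)=0$. See [KS, 3.2].

(b) Let $\mathcal C$ be a crystal with weights in $-\mathbf N[I]$, integer valued $\varepsilon_i$, and a unique element $c_0$ of weight $0$, with all $\varepsilon_i(c_0)=0$. Suppose there are strict embeddings $\mathcal C\to\mathcal C\otimes Z_i$, $c\mapsto c_i\otimes(m_i)_i$, where the $m_i$ are $\ge0$ and are not all zero if $c\ne c_0$. Then $\mathcal C\cong\mathbf B$. See [KS, 3.2.3]. The embeddings then become the $\Psi_i$, since they agree with them at $1$.

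(c) For a regular dominant weight $\lambda$, the highest weight crystal $\{b;\ r_i(b)\le\langle i,\lambda\rangle\text{ for all }i\}$ is uniquely isomorphic to the crystal of Lakshmibai–Seshadri paths of shape $\lambda$ [Li], [Ka]. These paths are certain sequences $(w_1>\dots>w_s;\ 0=t_0<\dots<t_s=1)$ with $w_k\in W$. The corresponding $b$ satisfies $|b|=\sum_k(t_k-t_{k-1})(\lambda-w_k\lambda)$.

(d) For $J\subset I$ let $\mathbf B(J)\subset\mathbf B$ be the canonical basis of $(J,\cdot)$. Each connected component of $\mathbf B$ under the $e_j,f_j$ $(j\in J)$ has a unique bijection with $\mathbf B(J)$ commuting with these operators. This follows by restricting the highest weight crystal in (c) to $J$ and taking $\lambda$ large.

**1.3.** For $b=f_i^{*m}x$ with $r_i(x)=0$, set
$$T_ib=f_i^{\max(\varphi_i(x)-m,\,0)}x .$$
If $l_i(b)=0$ this is Saito's reflection [Sa]. By 1.2(a), $T_ie_ib=T_ib$ whenever $l_i(b)>0$.

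The *Lusztig datum* of $b$ along a sequence $(i_1,\dots,i_N)$ in $I$ is $(c_1,\dots,c_N)$, where $c_k=l_{i_k}(T_{i_{k-1}}\cdots T_{i_1}b)$; see [Sa], [Ki]. In finite type, for reduced words of the longest element, these are the piecewise linear parametrizations $\mathbf B\cong\mathbf N^N$.

**1.4.** A *block* is a subset $C$ of $I$ of the form $\{i\}$, or of the form $\{i,j\}$ with $\langle i,j\rangle=\langle j,i\rangle=-1$. In these two cases we set, respectively,
$$a_{C,n}=\theta_i^{(n)},\quad F_C=f_i;\qquad\qquad a_{C,n}=\theta_i^{(n)}\theta_j^{(2n)}\theta_i^{(n)},\quad F_C=f_if_j^2f_i .$$

Let $C=\{i,j\}$. By [L1], the elements of $\mathbf B$ of degree $m(i+j)$ are
$$\theta_i^{(k)}\theta_j^{(m)}\theta_i^{(m-k)}=\theta_j^{(m-k)}\theta_i^{(m)}\theta_j^{(k)},\qquad 0\le k\le m.$$
So the $a_{C,n}$ are the only elements of $\mathbf B(C)$ fixed by $i\leftrightarrow j$. The Lusztig data along $(i,j,i)$ and $(j,i,j)$ are related by $(x,y,z)\leftrightarrow(y+z-u,\,u,\,x+y-u)$, where $u=\min(x,z)$. The operator $f_i$, resp. $f_j$, adds $1$ to the first entry of the first, resp. second, datum. Both data of $a_{C,n}$ are $(n,n,n)$. From $(n+k,n,n)\leftrightarrow(n,n,n+k)$ and $(n+2k,n,n+k)\leftrightarrow(n,n+k,n+k)$ we get

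(a) $l_j(f_i^ka_{C,n})=l_i(f_j^{2k}f_i^ka_{C,n})=n$ and $f_i^kf_j^{2k}f_i^ka_{C,n}=a_{C,n+k}$.

Let $J$ be a union of mutually orthogonal blocks $C$, so that $\mathbf B(J)=\prod_C\mathbf B(C)$. Set $a_{J,n}=\prod_Ca_{C,n}$ and $F_J=\prod_CF_C$. We apply $F_J$ only to elements which correspond under 1.2(d) to some $a_{J,n}$. It then raises $n$ by one, independently of all orderings.

Writing the blocks one after another, we have $a_{J,n}=\theta_{i_1}^{(n_1)}\cdots\theta_{i_s}^{(n_s)}$. Put $\mathbf i(J)=(i_1,\dots,i_s)$. If $b_0\in\mathbf B$ and $l_j(b_0)=0$ for all $j\in J$, then (a) and 1.2(d) give

(b) $F_J^nb_0=f_{i_1}^{n_1}\cdots f_{i_s}^{n_s}b_0$, and $l_{i_k}(f_{i_{k+1}}^{n_{k+1}}\cdots f_{i_s}^{n_s}b_0)=0$ for all $k$.

We define $F_J^*$ in the same way from the $f_i^*$.

**1.5.** Let $H$ be a finite group acting on $(I,\cdot)$. Let $I_H$ be the set of orbits $\eta$ whose Weyl group $W_\eta$ is finite. The diagram of such an orbit is a simply laced forest with a transitive group of automorphisms. Hence $\eta$ is a union of mutually orthogonal blocks, all of the same size $\delta_\eta\in\{1,2\}$.

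We embed $\mathbf Z[I_H]$ in $\mathbf Z[I]$ by $\eta\mapsto\delta_\eta\sum_{i\in\eta}i$, and we restrict the form. For $i\in\eta$ we have $i\cdot\eta=i\cdot i$. Hence $\eta\cdot\eta=\delta_\eta|\eta|\,i\cdot i$, and $\langle\eta,\nu\rangle=\langle i,\nu\rangle$ for $\nu\in\mathbf Z[I_H]$. Thus $(I_H,\cdot)$ is a Cartan datum. Let $\mathbf f_H$ and $\mathbf B_H$ be its algebra and canonical basis.

**1.6. Theorem.** *The operators $F_\eta$ $(\eta\in I_H)$ act on $\mathbf B^H$. There is a unique bijection $\mathbf B^H\to\mathbf B_H$, $b\mapsto b_H$, with $1_H=1$ and $(F_\eta b)_H=f_\eta b_H$. It has the following properties.*

(a) *$|b_H|=|b|$, $l_\eta(b_H)=l_i(b)$ and $r_\eta(b_H)=r_i(b)$ for $i\in\eta$.*

(b) *Let $(c_1,\dots,c_N)$ be the Lusztig datum of $b_H$ along $(\eta_1,\dots,\eta_N)$. Then the Lusztig datum of $b$ along the concatenation $\mathbf i(\eta_1)\cdots\mathbf i(\eta_N)$ has the entry $c_k$ at every place of $\mathbf i(\eta_k)$.*

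This contains [L3, 1.12(b)] and the parametrization in [L3, 1.8]; note that $2c=c$ in the tropical notation used there. The proof is given in 1.7 and 1.8.

**1.7.** We first show:

(a) If $b\in\mathbf B^H$ and $b\neq1$, then $r_i(b)>0$ for some $i\in\eta$ with $\eta\in I_H$.

Let $I'$ be the union of the orbits in $I_H$. If $w\in W^H$ and $w\ne1$, the left descent set of $w$ is $H$-stable and generates a finite group. So it contains some $\eta\in I_H$. Multiplying $w$ by the longest element of $W_\eta$ gives a shorter element of $W^H$. By induction, $W^H\subset W_{I'}$.

Apply 1.2(c) with all $\langle i,\lambda\rangle$ equal and large. The isomorphism there is $H$-equivariant, by uniqueness. So the path of $b$ has all $w_k$ in $W^H$, and $|b|\in\mathbf N[I']$. Since some $r_i(b)$ is positive, (a) follows.

Now let $\eta\in I_H$. The group $H$ permutes the blocks of $\eta$ transitively, and the stabilizer of a block is transitive on that block. Hence $\mathbf B(\eta)^H=\{a_{\eta,n};\ n\ge0\}$. For a component containing an $H$-fixed element, the bijection 1.2(d) is $H$-equivariant. Therefore $\mathbf B^H$ is the disjoint union of the strings $\{F_\eta^nb_0;\ n\ge0\}$, where $b_0\in\mathbf B^H$ and $l_i(b_0)=0$ for $i\in\eta$. The same holds for $F_\eta^*$ and $r_i$.

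We write $l_\eta,r_\eta$ for the functions $l_i,r_i$ $(i\in\eta)$ on $\mathbf B^H$. By (a) and induction on height, all degrees in $\mathbf B^H$ lie in $\mathbf N[I_H]$. Thus $\mathbf B^H$ is a crystal for $I_H$, with operators $F_\eta$ and with $\varepsilon_\eta=l_\eta$.

**1.8.** Write $b\in\mathbf B^H$ as $F_\eta^{*m}x$, with $x\in\mathbf B^H$ and $r_\eta(x)=0$. Set
$$a=l_\eta(x),\qquad p=\varphi_\eta(x),\qquad k=\max(p-m,0),\qquad n=a+\max(m-p,0).$$
We show that $b\mapsto x\otimes(m)_\eta$ is a strict embedding.

Apply the maps $\Psi_i$ successively along $\mathbf i(\eta)$. By the right-handed form of 1.4(b), the image of $b$ is $x\otimes z_m$. Here $z_m$ has one factor $(m)_i$ or $(m)_i\otimes(2m)_j\otimes(m)_i$ for each block of $\eta$. For indices outside $\eta$, the operators and the functions $\varepsilon$ are those of $x$. For $i\in\eta$ we have $\varepsilon_i(z_m)=m$, so $l_i(b)=n$, as required.

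We must check that $F_\eta$ acts on $x$ if $p>m$, and takes $z_m$ to $z_{m+1}$ if $p\le m$. Orthogonal blocks can be treated separately, and for a block $\{i\}$ this is the tensor product rule. For a block $\{i,j\}$, apply $f_i,f_j,f_j,f_i$ in turn. On $z_m$ alone the entries change as follows:
$$(m,2m,m)\to(m,2m,m+1)\to(m,2m+1,m+1)\to(m,2m+2,m+1)\to(m+1,2m+2,m+1).$$
The relevant values of $\varepsilon$ before the four steps are $m,m,m+1,m$. On $x$ alone, the relevant values of $\varphi$ before the four steps are $p,p+1,p,p$, by 1.4(a). So all four operators act on $x$ if $p>m$, and all four act on $z_m$ if $p\le m$.

Compatibility with the inverse operators follows, since $n=0$ forces $a=0$ and $p\ge m$. Now 1.7(a) and 1.2(b) give the bijection and 1.6(a). It is unique because the $f_\eta$ generate $\mathbf B_H$ from $1$.

For 1.6(b), note that $l_\eta(b_H)=n$ and $T_\eta b_H=f_\eta^kx_H$. It suffices to show that the reflections along $\mathbf i(\eta)$ give the entries $n,\dots,n$ and take $b$ to $F_\eta^kx$. Again we may treat one block at a time, and the case $\{i\}$ is the definition. For $\{i,j\}$, 1.4(a) gives
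$$\varphi_i(x\otimes(m)_i\otimes(2m)_j)=\max(p,m),\qquad\varphi_j(f_i^kx\otimes(m)_i)=p+k+m,\qquad\varphi_i(f_j^{2k}f_i^kx)=p .$$
Hence $T_i,T_j,T_i$ give in turn
$$f_i^kx\otimes(m)_i\otimes(2m)_j,\qquad f_j^{2k}f_i^kx\otimes(m)_i,\qquad f_i^kf_j^{2k}f_i^kx .$$
The three entries are $n$, $a+\max(m-p-k,0)$ and $a+\max(m-p,0)$, and all are equal to $n$. This proves the theorem.

**1.9.** For $b,b',b''\in\mathbf B^H$ set
$$\mu_H(b,b';b'')=[b_Hb'_H:b''_H],\qquad\hat\mu_H(b'';b,b')=[\Delta b''_H:b_H\otimes b'_H],\qquad G_H(b,b')=(b_H,b'_H).$$

Let $K$ be a finite group acting on $(I,\cdot)$ and let $H\subset K$ be a subgroup. Let $\eta\in I_K$, and let $b_0,c\in\mathbf B^K$ with $l_\eta(b_0)=0$. We show:

(a) If $l_\eta(c)\le n$, then $\mu_H(a_{\eta,n},b_0;c)$ is $1$ for $c=F_\eta^nb_0$ and is $0$ otherwise.

The $H$-orbits in $\eta$ form a subset $J$ of $I_H$ which is a union of mutually orthogonal blocks. By 1.4(b) and 1.6 we have $(F_\eta^nc_0)_H=F_J^n(c_0)_H$ whenever $c_0\in\mathbf B^K$ and $l_\eta(c_0)=0$. In particular $(a_{\eta,n})_H=a_{J,n}$.

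If $l_\eta(c)<n$, the coefficient is zero by 1.1(b). Otherwise $c=F_\eta^nc_0$ with $c_0$ as above. Repeated use of 1.1(b) and 1.4(b) in $\mathbf f_H$ then gives $[a_{J,n}x:c_H]=[x:(c_0)_H]$ for all $x\in\mathbf f_H$. This proves (a).

## 2. The Burnside ring

**2.1.** Let $K$ be a finite group. Consider a function $H\mapsto\phi_H\in\mathbf Z((v^{-1}))$ on its subgroups. We call it *Burnside* if each of its coefficients has the form $H\mapsto|X^H|-|Y^H|$ for some finite $K$-sets $X,Y$.

Let $S$ be a $K$-set, with stabilizers $K_s$. Consider a function $\phi_H(s)$, defined for $H\subset K$ and $s\in S^H$. We call it *Burnside on $S$* if $\phi_{gHg^{-1}}(gs)=\phi_H(s)$ for $g\in K$, and if for each $s$ the function $H\mapsto\phi_H(s)$ is Burnside for $K_s$.

This property is preserved by sums, differences, products, $v^{-1}$-adic limits, restriction to subgroups, and pullback along equivariant maps. We also need graded forms of the standard additive and multiplicative induction for Burnside rings; see [tD].

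(a) Let $\pi:S\to S'$ be an equivariant map of finite sets and let $\phi$ be Burnside on $S$. Then $\sum_{s\in S^H,\ \pi(s)=s'}\phi_H(s)$ is Burnside on $S'$.

This follows from $|(K\times_LX)^H|=\sum_{gL\in(K/L)^H}|X^{g^{-1}Hg}|$.

A function on $S\times S'$ gives, for each $H$, a matrix indexed by $S^H\times S'^H$. By (a), products of finite Burnside matrices are Burnside. By the geometric series, so is the inverse of a Burnside matrix with entries in $\delta_{ss'}+v^{-1}\mathbf Z[[v^{-1}]]$.

(b) If $S$ is finite and $\phi$ is Burnside on $S$, then the function
$$H\mapsto\prod_{Hs\in H\backslash S}\phi_{H_s}(s)\big|_{v\mapsto v^{|Hs|}}$$
is Burnside for $K$.

If $\phi$ counts the fixed points in an equivariant family of graded sets $X_s$, this function counts the fixed points in $\prod_sX_s$. In general, replace each formal difference $X-Y$ by the union of $X$ and $M-1$ copies of $Y$. This changes the product by $M$ times a conjugation invariant function. For suitable $M>0$ every such multiple is Burnside, because the matrix $(|(K/L)^H|)$, indexed by conjugacy classes of subgroups, is triangular and nonsingular. This proves (b).

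**2.2. Theorem.** *Let $\Gamma$ be any finite group acting on any Cartan datum. Then $\mu$ and $\hat\mu$ are Burnside on $\mathbf B^3$, and $G$ is Burnside on $\mathbf B^2$.*

The invariance under conjugation follows from the uniqueness in 1.6. The rest of the proof occupies 2.3–2.6.

**2.3.** Let $C=\{i,j\}$ be a block with $i\cdot i=2$. Write $a_n=a_{C,n}$, $q=v^{-2}$ and $(q)_n=\prod_{s=1}^n(1-q^s)$. We show:

(a) $[\Delta a_n:a_k\otimes a_h]=v^{4kh}$ if $k+h=n$.

(b) $(a_n,a_n)\equiv\prod_{s=1}^n(1-q^{4s})^{-1}\pmod 2$.

We use $\Delta\theta_i^{(n)}=\sum_{k+h=n}v^{kh}\theta_i^{(k)}\otimes\theta_i^{(h)}$. In bidegree $(|a_k|,|a_h|)$, the terms in the expansion of $\Delta a_n$ are multiples of distinct elements of $\mathbf B\otimes\mathbf B$, by 1.4. The term $a_k\otimes a_h$ has exponent $(kh+4kh+kh)+(-2kh+2kh-2kh)=4kh$. This gives (a).

The component of the iterated coproduct of $a_n$ in degree $(ni,2nj,ni)$ is
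$$\sum_{k+h=n}v^{-2nh}\,\theta_i^{(k)}\theta_i^{(h)}\otimes\theta_j^{(2n)}\otimes\theta_i^{(h)}\theta_i^{(k)} .$$
Since $(\theta_i^{(k)}\theta_i^{(h)},\theta_i^{(n)})=v^{kh}/((q)_k(q)_h)$, we get
$$(a_n,a_n)=\frac1{(q)_{2n}}\sum_{k+h=n}\frac{q^{h^2}}{(q)_k^2\,(q)_h^2}.$$
Modulo $2$ we have $(q)_k^2\equiv(q^2)_k$. By the $q$-binomial theorem the sum is therefore congruent to $(q^2)_n^{-1}\prod_{s=1}^n(1+q^{2s-1})$. Also $(q)_{2n}=(q^2)_n\prod_{s=1}^n(1-q^{2s-1})$. Hence $(a_n,a_n)\equiv(q^2)_n^{-2}\equiv(q^4)_n^{-1}$, which is (b).

Folding $C$ by $i\leftrightarrow j$ gives one vertex $\eta$, with $\eta\cdot\eta=8$. The right sides of (a) and (b) are exactly the corresponding quantities for the elements $\theta_\eta^{(n)}$. For general $i\cdot i$ one replaces $v$ by $v^{i\cdot i/2}$.

**2.4.** An *atom* is an element $a_{J,n}\neq1$ as in 1.4. It is determined by its degree. We show:

(a) $\hat\mu_H(a;c,c')$ and $G_H(a,a')$ are Burnside when $a,a'$ range over the atoms and $c,c'$ range over $\mathbf B$.

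Let $a=a_{J,n}$. We may assume that $a'=a$, and that $c=\prod_Cc_C$ and $c'=\prod_Cc'_C$ lie in $\mathbf B(J)$. Let $K$ be the stabilizer of the tuple in question.

For $H\subset K$, the datum $J_H$ is an orthogonal sum indexed by the $H$-orbits of blocks. The summand for $HC$ is the folding of $C$ by its stabilizer $H_C$, with the form multiplied by $|HC|$. The bijection 1.6 respects this decomposition, by its uniqueness. So our two functions are products as in 2.1(b), with $S$ the set of blocks. It remains to treat one block $C$ with the group $K_C$.

If $K_C$ acts trivially on $C$, the functions are constant. Otherwise $C=\{i,j\}$, and $c_C,c'_C$ are of the form $a_k,a_h$. Each function then takes one value $x$ on the subgroups acting trivially on $C$, and one value $y$ on the others. By 2.3, $x\equiv y\pmod2$. So the function equals $y+\frac{x-y}2|C^H|$, which is Burnside. This proves (a).

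The same decomposition, with the exact formula 2.3(a), gives

(b) $\hat\mu_H(a_{\eta,n};a_{\eta,n-1},a_{\eta,1})=v^{(n-1)\eta\cdot\eta/2}$ for all $H\subset K\subset\Gamma$ and $\eta\in I_K$.

**2.5.** We prove 2.2 by induction on the height $N$ of $b''$ (for $\mu,\hat\mu$) or of $b,b'$ (for $G$). The case $N=0$ is trivial, so let $N>0$.

Let $E$ be the set of elements of $\mathbf B$ of height $N$. Let $D$ consist of the atoms of height $N$ and of the pairs $(b,b')$ of elements of $\mathbf B-\{1\}$ with total height $N$. Both are finite $\Gamma$-sets. For $t\in D^H$ define $t_H\in\mathbf f_H$ to be $a_H$ if $t$ is an atom $a$, and $b_Hb'_H$ if $t=(b,b')$. We show:

(a) $(t_H,t'_H)$ is Burnside on $D\times D$.

For two atoms this is 2.4(a). In the other cases we have, omitting the subscripts $H$,
$$(bb',a)=\sum\hat\mu(a;c,c')\,G(b,c)\,G(b',c'),$$
$$(bb',dd')=\sum v^{|c_2|\cdot|c_3|}\,\hat\mu(d;c_1,c_2)\,\hat\mu(d';c_3,c_4)\,\mu(c_1,c_3;c)\,\mu(c_2,c_4;c')\,G(b,c)\,G(b',c').$$
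The sums run over elements of $\mathbf B^H$ of height $<N$. By 1.5 and 1.6(a), the exponent of $v$ does not depend on $H$. The other factors are Burnside by 2.4(a) and the induction hypothesis. So (a) follows from 2.1(a).

**2.6.** Let $K\subset\Gamma$ be a subgroup. A family $x_H\in\mathbf f_H$ $(H\subset K)$ is called *$K$-good* if
$$x_H=\sum_{t\in D^H}\phi_H(t)\,t_H$$
for some $\phi$ which has Laurent polynomial values and is Burnside on the $K$-set $D$. A good family remains good for a subgroup. By 2.5(a), the inner product of two $K$-good families is Burnside for $K$. We show:

(a) For $b\in E^K$, the family $(b_H)_{H\subset K}$ is $K$-good.

We use induction on $|K|$. By 1.6 there is $\eta\in I_K$ with $n=l_\eta(b)>0$. For fixed $K$ and $\eta$ we use descending induction on $n$.

Write $b=F_\eta^nb_0$ and set $x_H=(a_{\eta,n})_H(b_0)_H$. This family is $K$-good, since it comes from a $K$-fixed point of $D$. Let
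$$S=(E-E^K)\ \cup\ \{c\in E^K;\ l_\eta(c)>n\}.$$
For each $c\in S$, the family $(c_H)_{H\subset K_c}$ is $K_c$-good, by one of the two induction hypotheses. Hence the restriction $G'$ of $G$ to $S\times S$ is Burnside, and $y_H(c)=(x_H,c_H)$ is Burnside on $S$.

By 1.9(a),
$$x_H=b_H+\sum_{c\in S^H}u_H(c)\,c_H,$$
where the $u_H(c)$ are bar invariant Laurent polynomials. Take inner products with the $c_H$, $c\in S^H$. We obtain $y=\epsilon+uG'$, where $\epsilon_H(c)=(b_H,c_H)\in v^{-1}\mathbf Z[[v^{-1}]]$. Thus
$$u\equiv y\,G'^{-1}\pmod{v^{-1}\mathbf Z[[v^{-1}]]}.$$
The right side is Burnside by 2.1. So the coefficient of $v^k$ in $u$ has the required form for $k\ge0$. By bar invariance the same holds for $k<0$. Hence $u$ is Burnside on $S$.

Choose good expressions for the families $(c_H)$, with $c$ running over representatives of the $K$-orbits in $S$, and transport them by $K$. Their coefficients form a Burnside function on $S\times D$. Substituting in $b_H=x_H-\sum_cu_H(c)c_H$ and using 2.1(a), we obtain (a).

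Now apply (a) to the stabilizers of pairs and triples. We see that $G$ is Burnside on $E\times E$, and that $(b_Hb'_H,b''_H)$ is Burnside for $(b,b')\in D$ and $b''\in E$. We recover $\mu$ from the latter function by applying $G^{-1}$ in the variable $b''$. We recover $\hat\mu$ by applying $G^{-1}$ in each of the variables $b,b'$. If $b=1$ or $b'=1$, both constants are Kronecker symbols. This completes the proof of 2.2.

**2.7.** Fix $b,b',b''\in\mathbf B^\Gamma$ and write $\mu_H=\mu_H(b,b';b'')$. Let $H$ be normal in $\Gamma$ and let $p$ be a prime.

(a) *$\sum_{gH\in\Gamma/H}\mu_{\langle H,g\rangle}\equiv0\pmod{|\Gamma/H|}$.*

(b) *If $\Gamma/H$ is a $p$-group, then $\mu_\Gamma\equiv\mu_H\pmod p$.*

(c) *If $\Gamma$ is cyclic of order $p^k$ and $|H|=p$, then $\mu_H\equiv\mu_{\{1\}}\pmod{p^k}$.*

By 2.2 it suffices to check these for the numbers of fixed points in a $\Gamma$-set $X$. For (a) and (b), count the orbits of $\Gamma/H$ on $X^H$. For (c), note that $\Gamma$ acts freely on $X-X^H$. The same congruences hold for $\hat\mu$ and $G$.

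Let $\Gamma$ be a $p$-group, and let $\mathfrak f$ be the $\mathbf F_p[v,v^{-1}]$-form of $\mathbf f$ with basis $\mathbf B$. Let $\mathfrak j\subset\mathfrak f^\Gamma$ be spanned by the sums over the nontrivial $\Gamma$-orbits in $\mathbf B$. It is an ideal: in the product of such a sum with an invariant element, the coefficient of a fixed basis element is a multiple of the size of the orbit. From (b) we obtain:

(d) *The map $b_\Gamma\mapsto b$ is an algebra isomorphism from the $\mathbf F_p[v,v^{-1}]$-form of $\mathbf f_\Gamma$ onto $\mathfrak f^\Gamma/\mathfrak j$.*

This includes the non-admissible foldings of $A_2^{(1)}$, $A_3^{(1)}$ and $D_5^{(1)}$ left open in [MSZ2].

## 3. Traces

**3.1. Theorem.** *Assume that $(I,\cdot)$ is symmetric, and let $b,b',b''\in\mathbf B^\Gamma$. There is a finite dimensional graded complex representation $M=\bigoplus_kM_k$ of $\Gamma$ such that*
$$\sum_k\operatorname{tr}(g,M_k)\,v^{-k}=\mu_{\langle g\rangle}(b,b';b'')\qquad\text{for all }g\in\Gamma .$$
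*The same holds for $\hat\mu$.*

The proof occupies 3.2–3.7. The construction in 3.4 is modelled on [L2, Ch. 11, 12] and [Mc], which treat admissible automorphisms.

**3.2.** Choose a total order on $I$ in which the $\Gamma$-orbits are intervals. Set $Q_{ii}=0$, and $Q_{ij}(x,y)=Q_{ji}(y,x)=(x-y)^{-i\cdot j}$ for $i<j$. Let $R_\nu$ $(\nu\in\mathbf N[I])$ be the corresponding Khovanov–Lauda–Rouquier algebra over $\mathbf C$, with generators $1_{\mathbf i},x_k,\tau_k$.

The $Q_{ij}$ enter the relations in two places: in $\tau_k^21_{\mathbf i}=Q_{i_k,i_{k+1}}(x_k,x_{k+1})1_{\mathbf i}$, and, through a divided difference, in the braid relation for $i_k=i_{k+2}$. We turn left modules into right modules by the anti-involution $\psi$ fixing the generators. Put $P^\vee=\operatorname{Hom}(P,R_\nu)$. We use the following results.

(a) ([KL], [Ro], [VV].) The self-dual indecomposable graded projective modules $P_b$ are indexed by $\mathbf B$. The map $P_b\mapsto b$ identifies the Grothendieck group of finitely generated graded projectives with the $\mathbf Z[v,v^{-1}]$-span of $\mathbf B$, a shift of degree $k$ counting as $v^{-k}$. Induction $P\circ P'$, restriction, duality and the graded dimension of $P\otimes_{R_\nu}P'=\operatorname{Hom}(P^\vee,P')$ become the product, $\Delta$, the bar involution and the form. Duality commutes canonically with induction.

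(b) ([KL, 2.18], [Mc, §4].) The restriction of $P\circ P'$, for $P,P'$ of degrees $\nu,\nu'$, has a natural filtration whose subquotients are direct sums of pieces indexed by decompositions $\nu=\nu_1+\nu_2$, $\nu'=\nu'_1+\nu'_2$. The filtration is by the height of $\nu_2$. A piece is obtained by restricting $P$ and $P'$, interchanging the two middle factors, and inducing. The identification is given by the product of $\tau$'s in which each strand of $\nu_2$ crosses each strand of $\nu'_1$ once. This product has degree $-\nu_2\cdot\nu'_1$.

By (a) and 1.1(a), $\operatorname{Hom}(P_b,P_{b'})$ lies in degrees $\ge0$, and its part of degree $0$ has dimension $\delta_{bb'}$.

**3.3.** The group $\Gamma$ need not preserve the $Q_{ij}$, so we pass to an extension. Let $\tilde\Gamma$ be the set of pairs $\sigma=(g,t)$, where $g\in\Gamma$ and $t_{ij}=t_{ji}\in\mathbf C^*$ satisfy two conditions:

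- $t_{ij}^2Q_{gi,gj}=Q_{ij}$;
- $t_{ij}=1$ unless $i,j$ are joined and lie in one $\Gamma$-orbit.

By the choice of the order, every $g$ occurs, and $t_{ij}^4=1$. The formulas
$$1_{\mathbf i}\mapsto1_{g\mathbf i},\qquad x_k\mapsto x_k,\qquad\tau_k1_{\mathbf i}\mapsto t_{i_k,i_{k+1}}\tau_k1_{g\mathbf i}$$
respect the relations. They define isomorphisms $\sigma:R_\nu\to R_{g\nu}$ which commute with $\psi$ and with the maps $R_\nu\otimes R_{\nu'}\to R_{\nu+\nu'}$. Under composition, $\tilde\Gamma$ is a finite group mapping onto $\Gamma$.

**3.4.** Fix $\sigma=(g,t)$ and put $H=\langle g\rangle$. A *$\sigma$-module* is a finitely generated graded projective module $P$ with a linear bijection $\phi$ of degree $0$ such that $\phi(rx)=\sigma(r)\phi(x)$.

Transport by $\sigma$ induces the automorphism $\theta_i\mapsto\theta_{gi}$ of $\mathbf f$, so it takes $P_b$ to $P_{gb}$. Hence for $b\in\mathbf B^H$ the module $P_b$ has a $\sigma$-module structure $\phi_b$, unique up to a scalar. We require $\phi_b\otimes\phi_b$ to act as $1$ on the degree $0$ line of $P_b\otimes_{R_\nu}P_b$. This determines $\phi_b$ up to sign and makes $(P_b,\phi_b)$ self-dual. We take $\phi_1=1$. Each $\phi_b$ has finite order, since $\sigma^s=1$ implies that $\phi_b^s$ is a scalar with square $1$.

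For a $\sigma$-module $P$ let $M_b(P)=\operatorname{Hom}(\operatorname{hd}P_b,\operatorname{hd}P)$, where $\operatorname{hd}$ denotes the head. For $b\in\mathbf B^H$ this graded space carries the operator $u\mapsto\phi u\phi_b^{-1}$. Let $V$ be the free $\mathbf C[v,v^{-1}]$-module with basis $\pi_b$ $(b\in\mathbf B^H)$. Let $[P]\in V$ be the element whose coefficient at $\pi_b$ is the graded trace of this operator. The same definition over $R_\nu\otimes R_{\nu'}$ gives classes in $V\otimes V$.

The images of the maps $P_b\to P$ of degree $\le k$, for all $b\in\mathbf B$, span a $\phi$-stable submodule. By the last sentence of 3.2, these submodules form a filtration by direct summands, with subquotients $\bigoplus_bM_b(P)_k\otimes P_b$. The summands with $gb\neq b$ are permuted without fixed points. They therefore contribute zero to traces, also after induction, restriction or tensor product.

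It follows that induction, restriction and the graded trace on $P\otimes_{R_\nu}P'$ depend only on the classes in $V$. They define an associative product, a coproduct $\Delta$ and a symmetric form on $V$, with
$$(xy,z)=(x\otimes y,\Delta z),\qquad(\pi_b,\pi_{b'})\in\delta_{bb'}+v^{-1}\mathbf C[[v^{-1}]].$$

Define a bar involution on $V$ by fixing the $\pi_b$, inverting $v$ and conjugating complex numbers. It is multiplicative. Indeed $P_b\circ P_{b'}$ is a self-dual $\sigma$-module, so its multiplicity spaces in degrees $k$ and $-k$ carry contragredient operators of finite order.

**3.5.** By 1.6(a), $V$ is graded by $\mathbf N[I_H]$. Set $\chi(\nu,\nu')=\prod_{i,j}t_{ij}^{\nu_i\nu'_j}$. The automorphism $\sigma$ permutes the pieces in 3.2(b). On a fixed piece it multiplies the product of $\tau$'s by $\chi(\nu_2,\nu'_1)$. Hence, if $\Delta x=\sum x_1\otimes x_2$ and $\Delta y=\sum y_1\otimes y_2$, then
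$$\Delta(xy)=\sum\chi(|x_2|,|y_1|)\,v^{|x_2|\cdot|y_1|}\,x_1y_1\otimes x_2y_2 .$$

We remove the factor $\chi$. For $\eta\in I_H$ we have $\chi(\eta,\eta)=1$: if $\delta_\eta=1$ all the $t_{ij}$ involved are $1$, and if $\delta_\eta=2$ all exponents are $4$. For $\eta\ne\eta'$ we have
$$\chi(\eta,\eta')^2=\prod_{i\in\eta,\ j\in\eta'}(Q_{ij}/Q_{gi,gj})^{\delta_\eta\delta_{\eta'}}=1 .$$
Choose a total order on $I_H$. For $\nu,\nu'\in\mathbf Z[I_H]$ set $\omega(\nu,\nu')=\prod_{Hi<Hj}t_{ij}^{\nu_i\nu'_j}$. Then $\omega=\pm1$, and $\omega(\nu,\nu')\omega(\nu',\nu)=\chi(\nu,\nu')$.

From now on we multiply both the product and the coproduct of $V$, in bidegree $(\nu,\nu')$, by $\omega(\nu,\nu')$. The properties in 3.4 are preserved, and $\chi$ disappears from the formula for $\Delta(xy)$. We note:

(a) $\omega(\nu,\nu')=1$ if $\nu,\nu'\in\mathbf Z[I_\Gamma]$.

Indeed, if $t_{ij}\ne1$, then $\nu_i$ and $\nu'_j$ are both even.

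**3.6.** We show:

(a) *The signs of the $\phi_b$ can be chosen so that $b_H\mapsto\pi_b$ is an isomorphism from the $\mathbf C[v,v^{-1}]$-form of $\mathbf f_H$ onto $V$, compatible with products and coproducts.*

Fix $\eta\in I_H$. Put $v_\eta=v^{\eta\cdot\eta/2}$ and let $[n]$ be the quantum integer in $v_\eta$. The part of $V$ of degree $n\eta$ is spanned by $u_n=\pi_{a_{\eta,n}}$. For reasons of degree, $\Delta u_1=u_1\otimes1+1\otimes u_1$. So the component of $\Delta(u_1^n)$ in bidegree $((n-1)\eta,\eta)$ is $v_\eta^{n-1}[n]\,u_1^{n-1}\otimes u_1$.

By 2.4(b) for the trivial subgroup, the same component of $\Delta u_n$ comes from a one dimensional multiplicity space. It therefore equals $v_\eta^{n-1}u_{n-1}\otimes u_1$ times a root of unity. By induction, $u_1^n/[n]!$ is $u_n$ times a root of unity. Bar invariance gives
$$u_1^n/[n]!=\pm u_n .$$

Next let $b=F_\eta^nb_0$ with $l_\eta(b_0)=0$. By 1.9(a) for the trivial subgroup, and bar invariance,

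(b) $u_n\pi_{b_0}=\pm\pi_b+\sum_{l_\eta(c)>n}y_c\pi_c$, with bar invariant $y_c\in\mathbf C[v,v^{-1}]$.

Extend scalars to $\mathbf C((v^{-1}))$. By (b), induction on height and descending induction on $n$, the elements $\pi_{a_{\eta,1}}$ $(\eta\in I_H)$ generate $V$. So the free algebra on the $\theta_\eta$ maps onto $V$, compatibly with $\Delta$.

The pullback of the form of $V$ obeys the rules in 1.1, except that $(\theta_\eta,\theta_\eta)$ is multiplied by some $\kappa_\eta\in1+v^{-1}\mathbf C[[v^{-1}]]$. In degree $\sum n_\eta\eta$ it is therefore the standard form times $\prod\kappa_\eta^{n_\eta}$. The form of $V$ is nondegenerate, so the kernel of our map is the radical of the standard form. Thus we may identify $V$ with $\mathbf f_H$ over $\mathbf C((v^{-1}))$. Both bases $(\pi_b)$ and $(b_H)$ are orthonormal modulo $v^{-1}\mathbf C[[v^{-1}]]$.

Finally we prove $\pi_b=\pm b_H$ by the same double induction. Compare (b) with 1.9(a) in $\mathbf f_H$. We obtain
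$$\pm\pi_b-b_H=\sum_{l_\eta(c)>n}z_c\pi_c$$
with bar invariant $z_c\in\mathbf C[v,v^{-1}]$. Each $\pi_c$ in this sum is $\pm c_H$, so its inner product with the left side lies in $v^{-1}\mathbf C[[v^{-1}]]$. Hence all $z_c$ lie in $v^{-1}\mathbf C[[v^{-1}]]$, and so they vanish. This proves (a).

**3.7.** For each $\sigma=(g,t)\in\tilde\Gamma$ choose the maps $\phi_b=\phi_b(\sigma)$ as in 3.6(a). Let $b,b',b''\in\mathbf B^\Gamma$, and let $\rho(\sigma)$ be the resulting operator on $M=M_{b''}(P_b\circ P_{b'})$. By 3.5(a) and 3.6(a),

(a) the graded trace of $\rho(\sigma)$ is $\mu_{\langle g\rangle}(b,b';b'')$.

It remains to see that $\rho$ is a representation of $\Gamma$. Fix $\sigma,\sigma'$. For $b\in\mathbf B^\Gamma$ we have $\phi_b(\sigma)\phi_b(\sigma')=z(b)\phi_b(\sigma\sigma')$ with $z(b)\in\mathbf C^*$. Hence
$$\rho(\sigma)\rho(\sigma')=z(b)z(b')z(b'')^{-1}\rho(\sigma\sigma').$$
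The same statements hold for restriction and $\hat\mu$, with the inverse scalar.

Let $\eta\in I_\Gamma$, and let $b_0\in\mathbf B^\Gamma$ with $l_\eta(b_0)=0$. For the triple $(a_{\eta,n},b_0,F_\eta^nb_0)$, the space $M$ is a line and all $\rho(\sigma)$ equal $1$, by (a) and 1.9(a). Hence $z(F_\eta^nb_0)=z(a_{\eta,n})z(b_0)$. In the same way, 2.4(b) gives $z(a_{\eta,n})=z(a_{\eta,n-1})z(a_{\eta,1})$. By induction on height,
$$z(b)=\prod_\eta z(a_{\eta,1})^{n_\eta}\qquad\text{if }|b|=\sum_\eta n_\eta\eta .$$
So $z(b)z(b')=z(b'')$ whenever $M\ne0$, and $\rho$ is a representation of $\tilde\Gamma$.

By (a), an element $(1,t)$ has trace $\dim M$ on $M$. Since it has finite order, it acts trivially. Thus $\rho$ factors through $\Gamma$. The argument for $\hat\mu$ is the same. This proves 3.1.

**3.8.** Let $g$ be any automorphism of a symmetric Cartan datum and let $b,b',b''$ be fixed by $g$. By 3.1:

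(a) *Each coefficient of $\mu_{\langle g\rangle}(b,b';b'')$ is bounded in absolute value by the corresponding coefficient of $\mu_{\{1\}}(b,b';b'')$. If $g^2=1$, there are $\mu^+,\mu^-\in\mathbf N[v,v^{-1}]$ with $\mu_{\{1\}}=\mu^++\mu^-$ and $\mu_{\langle g\rangle}=\mu^+-\mu^-$.*

For the involution of type $A_{2n}$, the folded datum is the datum of type $C_n$ in [L3, 1.4], with the form doubled. So (a) applies to the bijection of [L3, 1.12(b)], with $v$ replaced by $v^2$ on the folded side. For example, in type $A_2$ the coefficient of $a_2$ in $a_1^2$ is $(v+v^{-1})^4$, and the folded constant is $v^4+v^{-4}$. Here $\mu^-=2v^2+3+2v^{-2}$.

## References

[Ho] J. Hong, *Mirković–Vilonen cycles and polytopes for a symmetric pair*, arXiv:0711.0070.

[Ka] M. Kashiwara, *Similarity of crystal bases*, Contemp. Math. 194 (1996), 177–186.

[KS] M. Kashiwara and Y. Saito, *Geometric construction of crystal bases*, Duke Math. J. 89 (1997), 9–36.

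[KL] M. Khovanov and A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009), 309–347.

[Ki] Y. Kimura, *Remarks on quantum unipotent subgroup and dual canonical basis*, arXiv:1506.07912.

[Li] P. Littelmann, *A Littlewood–Richardson rule for symmetrizable Kac–Moody algebras*, Invent. Math. 116 (1994), 329–346.

[L1] G. Lusztig, *Canonical bases arising from quantized enveloping algebras*, J. Amer. Math. Soc. 3 (1990), 447–498.

[L2] G. Lusztig, *Introduction to quantum groups*, Progr. in Math. 110, Birkhäuser, 1993.

[L3] G. Lusztig, *Piecewise linear parametrization of canonical bases*, arXiv preprint, July 2008.

[MSZ1] Y. Ma, T. Shoji and Z. Zhou, *Diagram automorphisms and canonical bases for quantized enveloping algebras*, arXiv:2108.06673.

[MSZ2] Y. Ma, T. Shoji and Z. Zhou, *Diagram automorphisms and canonical bases for quantum affine algebras, II*, arXiv:2202.00844.

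[MSZ3] Y. Ma, T. Shoji and Z. Zhou, *Foldings of KLR algebras*, arXiv:2210.10279.

[Mc] P. J. McNamara, *Folding KLR algebras*, arXiv:1603.05768.

[NS] S. Naito and D. Sagaki, *Crystal bases and diagram automorphisms*, Adv. Stud. Pure Math. 40 (2004), 321–341.

[Ro] R. Rouquier, *Quiver Hecke algebras and 2-Lie algebras*, Algebra Colloq. 19 (2012), 359–410.

[Sa] Y. Saito, *PBW basis of quantized universal enveloping algebras*, Publ. RIMS 30 (1994), 209–232.

[SZ] T. Shoji and Z. Zhou, *Diagram automorphisms and quantum groups*, arXiv:1810.04378.

[tD] T. tom Dieck, *Transformation groups and representation theory*, Lecture Notes in Math. 766, Springer, 1979.

[VV] M. Varagnolo and E. Vasserot, *Canonical bases and KLR-algebras*, J. Reine Angew. Math. 659 (2011), 67–100.
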